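# Equilibrated hadron fractions in heavy relativistic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the fraction of produced hadrons that have reached the stationary rapidity distribution in the three-source Relativistic Diffusion Model with sinh drift, which has so far been solved numerically. For diffusion strengths $\gamma\ge4$, one Gamma-function condition gives all relaxation rates with a proven error of at most $3/(4\gamma^2)$, uniformly in the mode number. The rates determine the equilibrated fraction of the midrapidity source exactly, and no symmetric initial distribution has a smaller one. With published parameters for Pb + Pb at the LHC, this source contains 71–79% of the charged hadrons, but its equilibrated part contains only 39–48%.

PACS: 25.75.-q, 24.60.Ky, 24.10.Jv

## Introduction

How many of the hadrons from a relativistic heavy-ion collision have lost all memory of their initial rapidity? Nonequilibrium-statistical models were introduced largely to answer this question. In this Letter we answer it analytically for the Relativistic Diffusion Model (RDM) [1] with the drift that leads to a Maxwell-Jüttner limit.

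Kuiper and Wolschin [2] fitted three Gaussian sources to RHIC data. They assigned 26% of the charged hadrons in central Au + Au collisions at 200 GeV to a midrapidity source, which they regarded as nearly equilibrated. The weight of a source does not measure its equilibration, however, and the latter was later found hard to assess [3]. Their linear drift also leads to a Gaussian limit rather than a relativistic one.

A drift proportional to $\sinh y$ corrects the limit [4,5]. Kellers and Wolschin have fitted this model from 19.6 GeV to 5.02 TeV [6,7], at the price of a numerical solution. Numerical spectral methods and an extension to transverse motion have followed [8]. To our knowledge, neither the relaxation rates nor the equilibrated fractions of the sinh model have been given in a controlled analytical form.

Two ideas from other fields are useful here. First, the model is equivalent to a Schrödinger problem with a Razavy potential [9], whose weak-coupling tunnelling doublets were recently studied by Ren and Wu [10]. For levels between two exponential walls, quantization through reflection phases is familiar from the sinh-Gordon model [11]. Our condition has that form. The new element is an explicit second-order error bound that holds for all levels at once, which we need because every even level enters the equilibrated fraction.

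Second, our measure of equilibration is one minus the separation distance of probability theory [12]. Its representation through eigenvalues is known for birth-and-death chains [13], with extensions to diffusions [14], and the extremal role of the end points is known for chains [15]. We prove the versions required on the unbounded rapidity axis, combine them with the error bound, and apply the result at RHIC and LHC energies.

## Relativistic Diffusion Model

With drift $-A\sinh y$ and diffusion coefficient $D$, each source obeys

$$\frac{\partial R}{\partial u}=\frac1\gamma\frac{\partial}{\partial y}\bigl[\sinh y\;R\bigr]+\frac{\partial^2R}{\partial y^2}.\tag{1}$$

Here $\gamma=D/A$ and $u=Dt=\gamma\tau$, where $\tau=At$ is the time parameter of [6,7]. The fragmentation sources $R_{1,2}$ start at the beam rapidities $\pm y_b$, and the midrapidity source $R_3$ starts at $y=0$. The stationary solution is

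$$\rho(y)=\frac{\exp(-\cosh y/\gamma)}{2K_0(1/\gamma)}.\tag{2}$$

For $\gamma=T/m_T$ this is the Maxwell-Jüttner factor. Fitted values of $\gamma$ are much larger because, like the widths in [2], they include collective expansion.

We define the equilibrated fraction of a distribution as

$$\nu[R]=\inf_y\,R(y)/\rho(y).\tag{3}$$

It is the largest weight for which $R$ splits into $\nu\rho$ and a nonnegative remainder. With linear drift the corresponding quantity vanishes at all finite times, because every source is a Gaussian narrower than its limit.

The substitution $R=\sqrt\rho\,\psi\,e^{-\lambda u}$ turns (1) into

$$-\psi''+V\psi=\lambda\psi,\qquad V=\frac{\sinh^2y}{4\gamma^2}-\frac{\cosh y}{2\gamma}.\tag{4}$$

The rates are $0=\lambda_0<\lambda_1<\dots$, and mode $n$ has $n$ nodes and parity $(-1)^n$. Define $k_n>0$ by

$$\Phi(k_n)=\frac{n\pi}2,\qquad \Phi(k)=k\ln(8\gamma)+\arg\Gamma(\tfrac12+ik),\tag{5}$$

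with the continuous argument that vanishes at $k=0$. Our first result is

$$\boxed{\;|\lambda_n-k_n^2|\le\frac{3}{4\gamma^2}\quad\text{for all }n\ge1\text{ and all }\gamma\ge4.\;}\tag{6}$$

The second concerns $\nu_3=\nu[R_3]$. Let $\xi_1,\xi_2,\dots$ be independent exponential random variables of unit mean. For all $\gamma>0$ and $u>0$,

$$\nu_3(u)=\mathrm{Prob}\Bigl(\sum_{j\ge1}\xi_j/\lambda_{2j}\le u\Bigr)>0.\tag{7}$$

Moreover, every solution of (1) with the same $\gamma$ and a symmetric initial distribution satisfies

$$\nu[R(\cdot,u)]\ge\nu_3(u).\tag{8}$$

The midrapidity source is thus the least equilibrated symmetric configuration. Its fraction is the optimal lower bound that holds for all beam rapidities, initial widths and source weights.

Let $\mathcal N(u)$ be the probability in (7) with $k_{2j}^2$ in place of $\lambda_{2j}$. This probability increases with each rate, so (6) gives, for $\gamma\ge4$,

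$$\mathcal N\bigl((1-\delta)u\bigr)\le\nu_3(u)\le\mathcal N\bigl((1+\delta)u\bigr),\qquad\delta=\frac{3}{4\gamma^2k_2^2}.\tag{9}$$

For the fits used below, $\delta<0.008$ at 200 GeV and $\delta<2\times10^{-4}$ at the LHC. The next two sections prove (6)–(8).

## Relaxation rates

We construct exact eigenfunctions of a potential that is uniformly close to $V$. For $y\ge0$ and $k>0$, put

$$\epsilon=\frac1{2\gamma}\le\frac18,\qquad g=\epsilon^2,\qquad x=\epsilon e^y,$$

$$\kappa=\frac1{1+4k^2},\qquad r=\frac{\kappa g}{x}\le\frac18,\qquad z=x-\kappa g=x(1-r).$$

In these variables

$$V=\frac{x^2}4-\frac x2-\frac g2-\frac g{2x}+\frac{g^2}{4x^2}.$$

The first two terms form a Morse wall, which is solved by Whittaker functions [16]. The term $g/2x$ is of first order in $\epsilon$ near midrapidity. We absorb it by shifting the argument from $x$ to $z$:

$$\psi_k(y)=x^{-1/2}\,W_{1/2,ik}(z).\tag{10}$$

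Whittaker's equation reads $W''=[\frac14-\frac1{2z}-\frac1{4\kappa z^2}]W$. It gives $-\psi_k''+\tilde V\psi_k=k^2\psi_k$ with

$$\tilde V=\frac{x^2}4-\frac{x}{2(1-r)}-\frac1{4\kappa}\Bigl[\frac1{(1-r)^2}-1\Bigr].$$

Since $(1-r)^{-2}-1=2r+r^2(3-2r)/(1-r)^2$, the terms $g/2x$ cancel in the difference:

$$\frac{\tilde V-V}{g}=\frac12-\frac{\kappa}{2(1-r)}-\frac{e^{-2y}}4\Bigl[1+\kappa\frac{3-2r}{(1-r)^2}\Bigr].$$

With $\kappa\le1$ and $r\le1/8$ we obtain, for all $y\ge0$ and all $k$,

$$-1.22\,g\le\tilde V-V\le0.5\,g.\tag{11}$$

To impose parity and count nodes, we write $\psi_k$ in terms of an amplitude and a phase. Let $M_{1/2,ik}(z)=z^{1/2+ik}m(z)$, with $m(0)=1$, and let $p=|m|^2$. The connection formula

$$W_{1/2,ik}=2\,\mathrm{Re}\Bigl[\frac{\Gamma(-2ik)}{\Gamma(-ik)}M_{1/2,ik}\Bigr],$$

the duplication formula and $|\Gamma(\frac12+ik)|^2=\pi/\cosh\pi k$ give

$$\psi_k=\sqrt{\frac{P}{\cosh\pi k}}\;\cos\bigl(\Theta-\Phi(k)\bigr),\tag{12}$$

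$$P=(1-r)\,p(z),\qquad\Theta=ky+k\ln(1-r)+k\int_0^z\Bigl(\frac1{p(z')}-1\Bigr)\frac{dz'}{z'}.$$

The last term is $\arg m$, as follows from the Wronskian $\mathrm{Im}(\bar MM')=k$. In particular $\Theta'=k/P>0$.

We need $\Theta$ and $P'$ at $y=0$. The function $w=z^{ik}m$ satisfies $\theta^2w=Uw$, where $\theta=z\,d/dz$ and $U=z^2/4-z/2-k^2$. Hence $p=|w|^2$ satisfies $\theta^3p=4U\theta p+2(\theta U)p$, and its Taylor coefficients obey

$$j(j^2+4k^2)\,p_j=(j-1)\,p_{j-2}-(2j-1)\,p_{j-1}.$$

This gives $p_0=1$, $p_1=-\kappa$ and $p_2=\kappa/2$. Because $(j-1)^2+2j-1=j^2$, induction yields $|p_j|\le\kappa/j!$ for $j\ge1$. Writing $p=1-\kappa q$, we therefore have, for $0\le z\le1/8$,

$$z-0.53z^2\le q\le z,\qquad0\le1-\frac{dq}{dz}\le1.08\,z.\tag{13}$$

At $y=0$ we have $r=\kappa\epsilon$, $\kappa z=r-r^2$ and $r^2\le\kappa g$. By (13), the integral in $\Theta$ lies between $r-r^2-0.265\kappa g$ and $-\ln(1-r)$. Also $\ln(1-r)\ge-r-0.572r^2$. Thus

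$$0\le-\Theta(0)\le2k\kappa g\le\frac g2\min(1,1/k).\tag{14}$$

For the amplitude,

$$P'(0)=rp+z\frac{dp}{dz}=r\Bigl[(r-\kappa q)+(1-r)\Bigl(1-\frac{dq}{dz}\Bigr)\Bigr].$$

The two terms in the bracket are nonnegative and at most $1.53g$ and $1.08\epsilon$, so

$$0\le P'(0)\le1.3\,g.\tag{15}$$

The first-order terms have cancelled in both (14) and (15).

As $y\to\infty$, $P$ grows like $e^z/z^2$, locally uniformly in $k>0$, while $\psi_k$ decays. The limit of $\Theta-\Phi$ is therefore an odd multiple of $\pi/2$. It is continuous in $k$, and hence constant.

To find this constant, let $k\to0$. The phase $\Theta-\Phi$ at $y=0$ tends to zero, and $\psi_k$ has no node for small $k$. Indeed, $W\to\sqrt z\,e^{-z/2}$ uniformly on $7\epsilon/8\le z\le3$. For $z\ge3$ and $k\le\frac12$ the bracket in Whittaker's equation is positive, which excludes a zero of the decaying solution. The constant is consequently $\pi/2$.

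Now define

$$\omega_n(k)=\begin{cases}-\Theta(0),&n\text{ odd},\\[2pt]-\Theta(0)+\arctan\bigl[P'(0)/2k\bigr],&n\text{ even},\end{cases}$$

and suppose that

$$\Phi(\tilde k)+\omega_n(\tilde k)=n\pi/2.\tag{16}$$

By (12), $\psi_{\tilde k}(0)=0$ for odd $n$ and $\psi'_{\tilde k}(0)=0$ for even $n$. The continuation with parity $(-1)^n$ is then an eigenfunction for the potential $\tilde V(|y|)$, taken at $k=\tilde k$. On $y\ge0$ its phase rises monotonically to $\pi/2$, so it has exactly $n$ nodes on the whole axis. By the oscillation theorem it is mode $n$ of that potential. The min-max principle and (11) give

$$-0.5\,g\le\lambda_n-\tilde k^2\le1.22\,g.\tag{17}$$

It remains to compare $\tilde k$ with $k_n$. The real part of $(\Gamma'/\Gamma)(\frac12+ik)$ increases with $k$. Hence $\Phi$ is convex, and $\Phi'\ge\ln(2\gamma)-0.5773>1.5$. The left side of (16) is below $n\pi/2$ as $k\to0$ and at least $n\pi/2$ at $k_n$, so a root $\tilde k\in(0,k_n]$ exists.

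By (14) and (15), $\omega_n\le1.15g/k$. In addition, $\omega_n\le g/2$ for odd $n$ and $\omega_n\le(\pi+g)/2$ for even $n$. Convexity and $\Phi(0)=0$ then give $k_n/\tilde k\le\Phi(k_n)/\Phi(\tilde k)\le2.02$. Therefore

$$0\le k_n^2-\tilde k^2\le\frac{1.15\,g}{1.5\,\tilde k}\,(k_n+\tilde k)\le2.32\,g.$$

Together with (17) this yields $-2.82g\le\lambda_n-k_n^2\le1.22g$. Since $g=1/(4\gamma^2)$, (6) follows.

## Equilibrated fraction

For $y_0,y\ge0$, let $Q(y_0,y)$ be the ratio $R(y,u)/\rho(y)$ for a normalized pair of sources starting at $\pm y_0$. It is the transition density of $|y|$ with respect to $2\rho\,dy$, and it is symmetric by detailed balance.

The transition kernel of a one-dimensional diffusion is totally positive [17]. Applying it to a bounded function therefore cannot increase the number of sign changes, and it preserves their order if the number is unchanged. It also preserves constants.

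Apply this to the indicator function of an interval minus an arbitrary constant. The result cannot show the sign pattern $+,-,+$. Shrinking the interval to a point shows that $Q(y_0,\cdot)$ has no interior dip, so that

$$\nu(y_0)=\min\{Q(y_0,0),\,Q(y_0,\infty)\}.\tag{18}$$

By the same argument, step functions evolve into monotone functions. Now $Q(y_0,0)$ is a limit of evolved, normalized indicators of $[0,Y]$ as $Y\to0$, so it is nonincreasing in $y_0$. Likewise $Q(y_0,\infty)$ arises from $[Y,\infty)$ as $Y\to\infty$ and is nondecreasing.

Both entries of (18) are thus at least $Q(0,\infty)=\nu_3$. Every symmetric initial distribution is a superposition of pairs, which proves (8). Since $\nu(y_0)\le Q(0,y_0)$, the bound is also approached at infinite beam rapidity.

To calculate $\nu_3$, let $h(y,s)$ be the solution of $(\rho h')'=s\rho h$ on $y\ge0$ defined by

$$h(y,s)=1+s\int_y^\infty\frac{dy'}{\rho(y')}\int_{y'}^\infty\rho(y'')\,h(y'',s)\,dy''.\tag{19}$$

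Because $\rho(y)^{-1}\int_y^\infty\rho\le\gamma/\sinh y$ is integrable at infinity, the Volterra iteration converges for all complex $s$. This is where the sinh drift differs from the linear one. The function $h$ is entire in $s$, with positive Taylor coefficients. A second solution grows like $1/(\rho\sinh y)$ and is neither bounded nor square integrable with weight $\rho$. Put

$$\Delta(s)=2\int_0^\infty\rho\,h\,dy=-\frac{2\rho(0)\,h'(0,s)}s,\qquad\Delta(0)=1.$$

For $s>0$, the Laplace transform of $Q(0,y)$ in $u$ solves the same differential equation on $y>0$. It is nonincreasing in $y$, and its integral against $2\rho\,dy$ is $1/s$. It must therefore equal $h(y,s)/[s\Delta(s)]$. Letting $y\to\infty$ gives

$$\int_0^\infty e^{-su}\,\nu_3(u)\,du=\frac1{s\,\Delta(s)}.\tag{20}$$

The zeros of $\Delta$ are the nonzero values of $s$ with $h'(0,s)=0$, namely $s=-\lambda_{2j}$ for $j\ge1$. They are simple, because $h(0,s)\ne0$ there and $h(0,s)/[s\Delta(s)]$ is the diagonal Green function of a self-adjoint operator.

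We next bound the growth of $\Delta$. For $s>0$, $h$ decreases in $y$, and (19) gives $-h'/h\le s\gamma/\sinh y$. The differential equation gives $h''\le sh$. Multiplying this by $-2h'$ and integrating to infinity yields $h'^2\le s(h^2-1)$. Hence

$$\ln h(0,s)\le\int_0^\infty\min\Bigl(\sqrt s,\frac{s\gamma}{\sinh y}\Bigr)dy=O(\sqrt s\,\ln s).$$

Since $|\Delta(s)|\le h(0,|s|)$, the order of $\Delta$ is at most $1/2$. Hadamard's factorization theorem then gives

$$\Delta(s)=\prod_{j\ge1}\bigl(1+s/\lambda_{2j}\bigr).\tag{21}$$

By (20) and (21), the two sides of (7) have the same Laplace transform. The right side is continuous. The left side is nondecreasing, because (1) preserves the inequality $R\ge\nu\rho$. They therefore agree for every $u>0$. Finally, a convergent sum of independent exponential variables is arbitrarily small with positive probability, which completes the proof of (7).

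## Pseudorapidity distributions

The construction also supplies the eigenfunctions. By (11), $\psi_{\tilde k}$ satisfies (4) with a relative residual of at most $1.22g$ in the $L^2$ norm. The sine of its angle with the exact mode is thus at most $1.22g/d_n$, where $d_n$ is the distance from $\tilde k^2$ to the other rates of the same parity.

In the remaining formulas, the sign $\simeq$ means that terms carrying a factor $g$ are dropped in each mode. We give no explicit error constants for these amplitudes, and (6)–(9) do not depend on them.

Differentiating the equation for $\psi_k$ with respect to $k$ and using (12) gives, at $k=\tilde k$,

$$\int_0^\infty(2k-\partial_k\tilde V)\,\psi_k^2\,dy=\bigl[\psi_k\,\partial_k\psi_k'-\psi_k'\,\partial_k\psi_k\bigr]_{y=0}=\frac{k\,(\Phi'+\omega_n')}{\cosh\pi k}.$$

The squared norm on the whole axis is therefore $\simeq\Phi'/\cosh\pi k$. Let $F_n(y)=e^{\epsilon\cosh y}\psi_{k_n}(y)$ for $y\ge0$, continued with parity $(-1)^n$. A source that starts at $y_0$ becomes

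$$R(y,u)\simeq\rho(y)\Bigl[1+2K_0(1/\gamma)\sum_{n\ge1}\frac{\cosh\pi k_n}{\Phi'(k_n)}F_n(y_0)F_n(y)\,e^{-k_n^2u}\Bigr].\tag{22}$$

Here $F_n(\infty)\simeq1$, and (12) gives $F_{2j}(0)\simeq(-1)^je^{\epsilon(1-\kappa)}/\sqrt{\cosh\pi k}$. Consequently

$$\nu_3\simeq1+\sum_{j\ge1}(-1)^jB_j\,e^{-k_{2j}^2u},\qquad B_j=\frac{2K_0(1/\gamma)\,e^{\epsilon(1-\kappa)}\sqrt{\cosh\pi k}}{\Phi'(k)}\bigg|_{k=k_{2j}}.\tag{23}$$

The product (21) provides a check. It requires $B_1\simeq\prod_{j\ge2}(1-k_2^2/k_{2j}^2)^{-1}$, and at $\gamma=24$ both expressions give 3.25.

For the mean rapidity, note that an exact mode $\phi=\psi/\sqrt\rho$ obeys $\lambda\int\rho\,y\,\phi\,dy=\gamma^{-1}\int\rho\,\sinh y\,\phi\,dy$. To the present order the right side reduces to the tabulated integral [16]

$$\int_0^\infty e^{-x/2}x^{-1/2}W_{1/2,ik}(x)\,dx=\frac{\pi k}{\sinh\pi k},$$

with the $e^{-y}$ part of $\sinh y$ supplying the range $x<\epsilon$. This gives

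$$\langle y\rangle\simeq\sum_{n\ \rm odd}\frac{2\pi\coth\pi k_n}{k_n\,\Phi'(k_n)}\,F_n(y_0)\,e^{-k_n^2u}.\tag{24}$$

The pseudorapidity density is the weighted sum of three sources (22), evaluated at $\sinh y=(p_T/m_T)\sinh\eta$ and multiplied by $dy/d\eta$. With a single effective $p_T/m_T$, as in [2,6,7], the Jacobian cancels in (3), so $\nu$ is the same in $y$ and $\eta$. Folding with measured transverse spectra, as in [18], preserves $R\ge\nu\rho$, and $\nu$ then remains a lower bound.

## Heavy systems at RHIC and LHC

All numbers below were evaluated by hand from the first few modes, with published parameters. No new fit was made. We use point sources on the infinite axis, whereas [6,7] use an initial standard deviation of 0.1 and Dirichlet boundaries.

Reference [6] lists both the mean and the peak position of its numerical fragmentation distributions, which allows an independent test. We fix $\tau$ from the mean through (24) and then predict the peak from (22). The two agree within 0.03 units of rapidity at all six energies (Table 1).

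**Table 1.** Fragmentation sources in central collisions. The columns $\gamma_{1,2}$, $y_b$, $\langle y\rangle$ and the numerical peak are from [6].

| $\sqrt{s_{NN}}$ (GeV) | $\gamma_{1,2}$ | $y_b$ | $\langle y\rangle$ | $k_1$ | $\tau$ | Peak from (22) | Numerical peak |
|---|---|---|---|---|---|---|---|
| 19.6 | 6 | 3.037 | 0.42 | 0.623 | 0.79 | 0.89 | 0.86 |
| 62.4 | 18 | 4.197 | 1.11 | 0.460 | 0.30 | 1.94 | 1.94 |
| 130 | 42 | 4.931 | 1.08 | 0.378 | 0.22 | 2.33 | 2.30 |
| 200 | 52 | 5.362 | 1.64 | 0.361 | 0.14 | 2.77 | 2.78 |
| 2760 | 1000 | 7.987 | 0.56 | 0.220 | 0.050 | 3.88 | 3.88 |
| 5020 | 2000 | 8.586 | 0.61 | 0.201 | 0.030 | 4.43 | 4.43 |

Table 2 gives the equilibrated fractions as functions of energy and centrality. We omit 19.6 GeV, where the midrapidity source holds at most about 3% of the hadrons and has $\gamma_3<4$. All other sources in the hadron-production fits of [6,7] lie in the range of (6).

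**Table 2.** Equilibrated fractions of the midrapidity source, $\nu_3$, and of the summed fragmentation sources, $\nu_{12}=\nu(y_b)$. The midrapidity source holds the share $w_3$ of all charged hadrons, and its equilibrated part holds $w_3\nu_3$. Parameters, including $\gamma_{1,2}$, are from [7]. The starred row uses [6] and $\tau$ from Table 1.

| System | Centrality (%) | $\gamma_3$ | $\tau$ | $k_2^2$ | $\nu_3$ | $\nu_{12}$ | $w_3$ (%) | $w_3\nu_3$ (%) |
|---|---|---|---|---|---|---|---|---|
| Au + Au, 62.4 GeV | 0–6 | 4.85 | 0.706 | 1.25 | 0.94 | 1.00 | 15 | 14 |
| Au + Au, 130 GeV | 0–6 | 11.6 | 0.681 | 0.813 | 0.99 | 1.00 | 29 | 29 |
| Au + Au, 200 GeV | 0–3* | 24 | 0.14 | 0.594 | 0.57 | 0.90 | 49 | 28 |
| | 0–6 | 11.0 | 0.578 | 0.834 | 0.98 | 1.00 | 38 | 37 |
| | 6–10 | 16.9 | 0.222 | 0.688 | 0.75 | 0.99 | 42 | 31 |
| | 10–20 | 19.0 | 0.175 | 0.655 | 0.63 | 0.98 | 39 | 25 |
| | 20–30 | 19.6 | 0.198 | 0.646 | 0.73 | 0.99 | 42 | 31 |
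| Pb + Pb, 2.76 TeV | 0–5 | 115 | 0.050 | 0.336 | 0.60 | 1.00 | 73 | 44 |
| | 5–10 | 117 | 0.054 | 0.334 | 0.66 | 1.00 | 72 | 48 |
| | 10–20 | 141 | 0.043 | 0.314 | 0.59 | 1.00 | 71 | 42 |
| | 20–30 | 122 | 0.050 | 0.329 | 0.63 | 1.00 | 74 | 46 |
| Pb + Pb, 5.02 TeV | 0–5 | 232 | 0.027 | 0.270 | 0.51 | 1.00 | 76 | 39 |
| | 5–10 | 237 | 0.029 | 0.268 | 0.58 | 1.00 | 78 | 45 |
| | 10–20 | 225 | 0.030 | 0.272 | 0.58 | 1.00 | 76 | 44 |
| | 20–30 | 227 | 0.030 | 0.271 | 0.58 | 1.00 | 79 | 46 |

At the LHC, between one half and two thirds of the midrapidity source is equilibrated, with no clear centrality trend. Identifying the weight of the source with its equilibrated part overstates the latter by a factor of 1.5 to 1.9.

At 200 GeV, two fits to nearly the same centrality class give $\nu_3=0.57$ and $0.98$. The existing RHIC fits therefore do not establish that the source is almost equilibrated. This spread comes from the fitted parameters and far exceeds the uncertainty in (9). The lower value is not caused by inaccessible tails either, since $R_3/\rho$ has already fallen to 0.62 at the beam rapidity.

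In every row the summed fragmentation sources are closer to their stationary distribution than the midrapidity source is to its own. For equal diffusion strengths this ordering is enforced by (8). A single fragmentation source retains a nonzero mean rapidity, but the odd modes that carry it cancel in a symmetric collision.

Each fraction refers to the stationary state (2) with the fitted $\gamma$ of that source. Because these values include collective expansion and differ between sources, a large $\nu$ implies neither a common temperature nor quark-gluon plasma formation.

## Conclusion

We have obtained all relaxation rates of the Relativistic Diffusion Model with sinh drift from a single quantization condition, with an error of at most $3/(4\gamma^2)$ for $\gamma\ge4$. The associated analytical distributions reproduce the published numerical peak positions from 19.6 GeV to 5.02 TeV.

The even rates fix the equilibrated fraction of the midrapidity source, which is also the optimal lower bound for all symmetric initial conditions. The fraction can therefore be calculated with controlled error rather than equated with a source weight. For the published fits, equilibrated midrapidity hadrons make up 25–37% of the charged yield at 200 GeV and 39–48% at the LHC.
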